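\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\Bbbk}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ff}{\operatorname{ff}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\vect}{\operatorname{Vec}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\comod}{\text{-}\mathrm{comod}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

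\begin{document}

\title[Galois objects and cocycle deformations]{Galois objects and cocycle deformations for semisimple Hopf algebras: optimal bounds and rigid dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime number. For every $n\ge 4$ we find the largest number of Galois objects of a noncommutative, noncocommutative, semisimple Hopf algebra of dimension $p^n$. We also find the largest number of Galois objects of a solvable semisimple Hopf algebra of any given dimension. Mej\'ia Casta\~no, Montgomery, Natale, Vega and Walton showed that there are no non-trivial cocycle deformations in dimension $p^3$. We determine all the dimensions in which this holds for weakly group-theoretical Hopf algebras, and we show that the largest number of cocycle deformations in dimension $p^n$ is $p^{n^2/2+O(n\log n)}$.
\end{abstract}

\maketitle

\section{Introduction}

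The base field $\kk$ is algebraically closed and has characteristic zero. The letters $p$, $q$, $r$ denote prime numbers, and module categories are finite and semisimple.

\medbreak
The {\sf Galois objects} and {\sf cocycle deformations} of semisimple Hopf algebras have been computed in a few dimensions where a classification is available: $8$ in \cite{Ma}, $p^3$ and $pq^2$ in \cite{MMNVW}, $16$ in \cite{XY}, and $pqr$ in \cite{Y}. Our purpose is to extend the main theorem of \cite{MMNVW} to arbitrarily large dimensions, without appealing to a classification. We first recall the notions involved, for a semisimple Hopf algebra $H$.

\medbreak\noindent{\sf Galois objects.}
A right $H$-Galois object is a nonzero right $H$-comodule algebra $R$ with $R^{\mathrm{co}H}=\kk$ whose canonical map $R\otimes R\to R\otimes H$ is bijective. We write $\Gal(H)$ for the set of their isomorphism classes.

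\medbreak\noindent{\sf Cocycle deformations.}
Conjugating the product of $H$ by an invertible $2$-cocycle $\sigma$ gives a Hopf algebra $H^\sigma$ with the same coalgebra. This deformation is \emph{trivial} if $H^\sigma\cong H$.

\medbreak\noindent{\sf Fiber functors.}
We identify fiber functors on a fusion category $\C$ with module categories $\M$ of rank one, and write $\ff(\C)$ for their number up to equivalence. Each $\M$ determines a Hopf algebra $H_\M$ with $H_\M\comod\cong\C$. We call $H$ \emph{group-theoretical}, \emph{weakly group-theoretical} or \emph{solvable} if $H\comod$ has that property in the sense of \cite{ENO2}. Every $H$ of dimension $p^aq^b$ is solvable, hence weakly group-theoretical \cite[Theorem 1.6]{ENO2}.

\begin{proposition}[\cite{U,S1}]\label{links}
Let $\C=H\comod$. Then $|\Gal(H)|=\ff(\C)$, and the cocycle deformations of $H$ are the Hopf algebras $H_\M$. Two of these are isomorphic if and only if the fiber functors lie in the same orbit of the group of tensor autoequivalences of $\C$. \qed
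\end{proposition}

Our starting point is the following result. For odd $p$ it is contained in \cite[Theorems 1.3 and 1.4]{MMNVW}, and for $p=2$ in \cite{Ma}.

\begin{theorem}\label{known}
Semisimple Hopf algebras of dimension $p^3$ have only trivial cocycle deformations. Among the noncommutative, noncocommutative ones, the largest number of Galois objects is $1$ if $p=2$, is $2$ if $p=3$, and is $p$ if $p>3$. \qed
\end{theorem}

We find the corresponding maximum for all higher powers of $p$. For $n\ge2$ put
\[
b_p(n)=\begin{cases}
(p+1)\,p^{\binom{n-1}{2}}-p^{\binom{n-2}{2}+1}, & p \text{ odd},\\[2pt]
3\cdot 2^{\binom{n-1}{2}-1}, & p=2.
\end{cases}
\]

\begin{theorem}[Theorem \ref{upper}, Proposition \ref{sharp}]\label{introA}
Let $H$ be a semisimple Hopf algebra of dimension $p^n$.
\begin{enumerate}
\item $|\Gal(H)|\le p^{\binom n2}$, with equality if and only if $H\cong\kk\Z_p^n$.
\item If $H\not\cong\kk\Z_p^n$, then $|\Gal(H)|\le b_p(n)$.
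\item For every $p$ and every $n\ge4$, the bound in (2) is attained by a noncommutative, noncocommutative Hopf algebra.
\end{enumerate}
\end{theorem}

The first bound extends multiplicatively to the solvable case.

\begin{theorem}[Theorem \ref{solvable}]\label{introB}
A solvable semisimple Hopf algebra of dimension $\prod_p p^{n_p}$ has at most $\prod_p p^{\binom{n_p}2}$ Galois objects. This bound is attained in every dimension.
\end{theorem}

Solvability cannot be omitted here; see Remark \ref{660}. Next we ask in which dimensions the first assertion of Theorem \ref{known} holds.

\begin{definition}\label{adm}
A positive integer $N$ is \emph{admissible} if every prime $p$ with $p^2\mid N$ satisfies the following conditions:
\begin{enumerate}
\item[(a)] $p^4\nmid N$;
\item[(b)] $p\nmid r^i-1$ for every prime power $r^i>1$ dividing $N$;
\item[(c)] $N$ is coprime to $p-1$, and also to $(p^2-1)(p^3-1)$ if $p^3\mid N$.
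\end{enumerate}
\end{definition}

Thus $p^3$ and all square-free numbers are admissible, and for $p\ne q$ the number $pq^2$ is admissible exactly when $p\nmid q-1$ and $q\nmid p-1$. By (b), an even admissible number is $4$, $8$ or square-free.

\begin{theorem}[Theorems \ref{rigid} and \ref{growth}]\label{introC}\leavevmode
\begin{enumerate}
\item All weakly group-theoretical semisimple Hopf algebras of dimension $N$ have only trivial cocycle deformations if and only if $N$ is admissible.
\item The largest number of pairwise non-isomorphic cocycle deformations of a semisimple Hopf algebra of dimension $p^n$ is $p^{n^2/2+O(n\log n)}$, uniformly in $p$.
\end{enumerate}
\end{theorem}

For admissible $N$ we also count the Galois objects exactly (Theorem \ref{structure}). Part (1) covers all semisimple Hopf algebras when $N=p^aq^b$. For general $N$ we do not remove the hypothesis of being weakly group-theoretical; whether it always holds is asked in \cite{ENO2}.

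\medbreak
The proofs rest on the Clifford theory of graded fusion categories, due to Galindo \cite{Ga} and to Meir and Musicantov \cite{MM}. We restrict a fiber functor to the neutral component of a grading and count its extensions.

\medbreak
For a group algebra, $\Gal(\kk G)=H^2(G,\kk^\times)$. In that case Theorem \ref{introA}(1) is Green's bound on the Schur multiplier \cite{Gr}, with Berkovich's description of equality \cite{B}, and our induction is modelled on the classical one. Niroomand \cite{Ni} proved the bound $p^{\binom{n-1}2+1}$ for nonabelian groups. Theorem \ref{introA}(3) shows that Hopf algebras exceed it when $p$ is odd and $n\ge4$. Definition \ref{adm} is in the spirit of Pazderski's description of the orders for which all groups are nilpotent \cite{P}.

\medbreak
Section \ref{s-graded} collects background on module categories, and Section \ref{s-cyclic} applies it to cyclic gradings. Theorems \ref{introA} and \ref{introB} are proved in Sections \ref{s-pn} and \ref{s-solv}. Hopf algebras of admissible dimension are described in Section \ref{s-adm}, and Theorem \ref{introC} is proved in Section \ref{s-def}.

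\section{Module categories over graded fusion categories}\label{s-graded}

This section records the parameterizations of fiber functors that we need. We refer to \cite{ENO1,ENO2} for the general theory. The dual of $\C$ with respect to a fiber functor $\M$ is the category of $H_\M$-modules, so it is pointed if and only if $H_\M$ is commutative.

\subsection{Group-theoretical fusion categories}
Let $\C(G,\omega,F,\alpha)$ be the category of bimodules over the twisted group algebra $\kk_\alpha F$ in $\vect_G^\omega$. A $2$-cocycle is \emph{non-degenerate} if its twisted group algebra is simple. The order of the group is then a square.

\begin{theorem}\label{ostrik}\leavevmode
\begin{enumerate}
\item \cite{O,N1} Fiber functors on $\C(G,\omega,F,\alpha)$ are given by the algebras $\kk_\beta L$ in $\vect_G^\omega$, up to conjugation, such that $G=FL$ and $\alpha\beta^{-1}$ is non-degenerate on $F\cap L$.
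\item \cite{D,EG} In particular, fiber functors on $\Rep G$ are given by conjugacy classes of pairs $(L,\beta)$ with $\beta\in H^2(L,\kk^\times)$ non-degenerate. The associated Hopf algebra is commutative if and only if $L$ is normal and abelian and $\beta$ is $G$-invariant. \qed
\end{enumerate}
\end{theorem}

\subsection{Clifford theory}\label{ss-cliff}
Let $\N=\bigoplus_{x\in G}\N_x$ be a faithfully graded fusion category, and put $\N_K=\bigoplus_{x\in K}\N_x$ for $K\le G$. Let $\M$ be an indecomposable $\N_e$-module category, defined by an algebra $R\in\N_e$. An \emph{extension} of $\M$ to $\N_K$ is an $\N_K$-module category that restricts to $\M$.

The category $\D={}_R\N_R$ is $G$-graded and Morita equivalent to $\N$, and $\D_e$ is the dual of $\N_e$ with respect to $\M$. Let $\Gamma$ be the group of invertible objects of $\D$, let $\omega$ be their associator, and let $\Gamma_x$ be the set of those of degree $x$.

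\begin{theorem}[\cite{Ga,MM}]\label{clifford}\leavevmode
\begin{enumerate}
\item Every indecomposable $\N$-module category is induced from an extension of some $\M$ to some $\N_K$. The subgroup $K$ may be replaced by any conjugate.
\item Under the Morita equivalence, the extensions of $\M$ to $\N_K$ are given by the algebras $\kk_\beta\lambda(K)$ in $\D_K$. Here $\lambda:K\to\Gamma$ is a homomorphism with $\lambda(x)\in\Gamma_x$, and $d\beta=\lambda^*\omega$. The extension is unchanged if $\beta$ is altered by a coboundary or the algebra is conjugated by an element of $\Gamma_e$.
\item For $\N$-module categories $\M'$ and $\M''$, the category $\Fun_\N(\M',\M'')$ is the equivariantization of $\Fun_{\N_e}(\M',\M'')$ under the conjugation action of $G$. \qed
\end{enumerate}
\end{theorem}

The grading also defines an action of $G$ on the center $\ZZ(\N_e)\cong\ZZ(\D_e)$, which may be computed from either $\N$ or $\D$. Equivariant objects of $\ZZ(\N_e)$ are objects of $\ZZ(\N)$. If $\ZZ(\N_e)$ has a $G$-stable Lagrangian subcategory, then $\N$ is group-theoretical. See \cite[Section 3]{GNN}.

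\subsection{Weakly group-theoretical fusion categories}\label{ss-wgt}
Let $\C$ be integral and weakly group-theoretical, of dimension $N$. Let $\Rep G$ be a maximal Tannakian subcategory of $\ZZ(\C)$. By \cite[Theorem 1.1]{N2}, the de-equivariantization of its centralizer is pointed, so it is given by a metric group $A$. It is Witt equivalent to $\ZZ(\C)$, hence is a center $\ZZ(\N_e)$ \cite{DMNO}. By \cite[Theorem 1.3]{ENO2}, $\C$ is Morita equivalent to a $G$-extension $\N$ of $\N_e$. If $\C$ is solvable, so is $G$ \cite[Proposition 4.5]{ENO2}.

The indecomposable $\N_e$-module categories $\M_U$ correspond to the Lagrangian subgroups $U$ of $A$ \cite{DMNO}, and $N=|G||U|$. For $\M_U$ the group $\Gamma_e$ is $A/U=\widehat U$. By Theorem \ref{clifford}, every indecomposable $\N$-module category comes from a quadruple $(K,U,\lambda,\beta)$ with $U$ stable under $K$. Fix a quadruple $(K_0,U_0,\lambda_0,\beta_0)$ whose dual category is $\C$.

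\begin{proposition}\label{quad}
Every fiber functor on $\C$ comes from a quadruple $(K,U,\lambda,\beta)$ satisfying the following conditions, where $S=K_0\cap K$ and $D=U_0\cap U$:
\begin{enumerate}
\item[(i)] $G=K_0K$;
\item[(ii)] the affine action of $S$ on the $\widehat D$-torsor $\Omega$ of simple objects of $\Fun_{\N_e}(\M_{U_0},\M_U)$ is transitive;
\item[(iii)] the resulting class $\gamma\in H^2(T,\kk^\times)$ on a point stabilizer $T$ is non-degenerate.
\end{enumerate}
Multiplying $\lambda$ by $c\in Z^1(K,\widehat U)$ composes the action of $x\in S$ with translation by $c(x)|_D$. Multiplying $\beta$ by $\psi\in H^2(K,\kk^\times)$ multiplies $\gamma$ by $\psi|_T$.
\end{proposition}

\begin{proof}
Fiber functors on $\C$ correspond to the $\N$-module categories for which the category of module functors from the fixed one has rank one. An equivariantization has rank one exactly when the group is transitive on simple objects and the cocycle of a stabilizer is non-degenerate. Apply this to Theorem \ref{clifford}(3).

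The category of $\N_e$-module functors is a sum of nonzero pieces indexed by $G/K_0\times G/K$, which gives (i). The piece at the base point has stabilizer $S$, and its simple objects form a torsor over $A/(U_0+U)=\widehat D$. This gives (ii) and (iii). Finally, $x\in S$ acts on this piece by composing with $\lambda(x)$ on one side and with $\lambda_0(x)^{-1}$ on the other, with coherence isomorphisms supplied by $\beta$ and $\beta_0^{-1}$. The last two assertions follow.
\end{proof}

\section{Fiber functors on cyclic extensions}\label{s-cyclic}

We now take $\N=\C$ to be graded by $\Z_d$, and $\M$ to be a fiber functor on $\C_0$. We keep the notation $\D$, $\Gamma$, $\Gamma_i$ of Subsection \ref{ss-cliff}, and write $e(\M)$ for the number of extensions of $\M$ to $\C$. Thus $\ff(\C)=\sum_\M e(\M)$.

\begin{lemma}\label{ext}
The number $e(\M)$ is at most the number of $\Gamma_0$-conjugacy classes of elements of order $d$ in $\Gamma_1$. In particular $e(\M)\le|\Gamma_0|$, and $|\Gamma_0|$ divides $\dim\C_0$.
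\end{lemma}

\begin{proof}
In Theorem \ref{clifford}(2), $\lambda$ is determined by $\lambda(1)$, and $\beta$ is unique up to a coboundary because $H^2(\Z_d,\kk^\times)=0$. The set $\Gamma_1$ is empty or a coset of $\Gamma_0$, and $\Gamma_0$ spans a fusion subcategory of $\D_0$.
\end{proof}

For a finite group $G$, let $u(G)$ be the number of fiber functors on $\Rep G$ whose Hopf algebra is commutative.

\begin{lemma}\label{comm}
Let $G$ be a group of order $p^m$.
\begin{enumerate}
\item If $C$ is a central subgroup of order $p$, then $u(G)\le|Z(G/C)|\,u(G/C)$.
\item If $G$ is nonabelian, then $u(G)\le p^{\binom{m-2}2+2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The category $\Rep G$ is a $\Z_p$-extension of $\Rep(G/C)$. A fiber functor counted by $u(G)$ restricts to a fiber functor $\M$ counted by $u(G/C)$. For such an $\M$ the category $\D$ is pointed, and $\Rep\Gamma_0\cong\Rep(G/C)$. Comparing universal grading groups gives $|Z(\Gamma_0)|=|Z(G/C)|$.

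Suppose that the extension defined by $x\in\Gamma_1$ has a pointed dual. Then $\langle x\rangle$ is normal in $\Gamma$ \cite[Theorem 3.4]{Nd}. As it has order $p$, it is central. There are at most $|Z(\Gamma_0)|$ central elements in $\Gamma_1$, which proves (1).

\medbreak
(2) If some $G/C$ is nonabelian, its center has order at most $p^{m-3}$, and the claim follows from (1) by induction.

Otherwise $G'$ is the only central subgroup of order $p$, so $Z(G)$ is cyclic. Let $(L,\beta)$ be a pair counted by $u(G)$, as in Theorem \ref{ostrik}(2). Then $L$ carries a $G$-invariant non-degenerate alternating form. Since $[G,L]\le L\cap G'$, every element orthogonal to $L\cap G'$ is fixed by $G$. Hence $L$ has a cyclic subgroup of index at most $p$. But $L$ is the direct square of an abelian group, so either $L=1$, or $L\cong\Z_p^2$ and $L\supset G'$.

Each subgroup of order $p$ in $G/G'$ therefore accounts for at most $p-1$ pairs, and $u(G)\le p^{m-1}$. Finally, $m-1\le\binom{m-2}2+2$ for all $m\ge3$.
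\end{proof}

The next lemma treats the case to which induction will not apply. For $p=2$ it concerns Tambara--Yamagami categories, whose fiber functors were classified in \cite{T}.

\begin{lemma}\label{base}
Let $\C$ have universal grading group $\Z_p$, with $\C_0=\vect_V$, where $V=\F_p^m$ and $m\ge2$. Then $\ff(\C)\le b_p(m+1)$.
\end{lemma}

\begin{proof}
The center of $\C_0$ is given by the split quadratic space $V\oplus V^*$, on which a generator of $\Z_p$ acts by an isometry $\phi$ with $\phi^p=1$. A vector of $V^*$ fixed by $\phi$ has an equivariant structure. It therefore extends to a central structure on the unit object of $\C$, that is, to a character of the universal grading group. Such a character is trivial on $\C_0$. Hence the fixed space $W$ of $\phi$ satisfies
\[
W\cap V^*=0.
\]

Fiber functors $\M$ on $\C_0$ correspond to the Lagrangian complements $U$ of $V^*$, which are the graphs of the alternating forms on $V$. Here $\Gamma_0=\widehat U$. If $\Gamma_1$ contains an element $x$, then $\phi$ is induced by conjugation by $x$. In that case $\phi U=U$, and the number of $\Gamma_0$-classes in $\Gamma_1$ is $|C_{\Gamma_0}(x)|=|U\cap W|$. By Lemma \ref{ext},
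\begin{equation}\label{sumU}
\ff(\C)\le\sum_{\phi U=U}|U\cap W|.
\end{equation}

Let $a$ be the number of terms in this sum. Put $\epsilon=1$ if $W$ is itself a Lagrangian complement of $V^*$, and $\epsilon=0$ otherwise. We claim that
\begin{equation}\label{a}
a\le(p+1)\,p^{\binom{m-1}2}-p^{\binom{m-2}2+\epsilon}.
\end{equation}
Fix $0\ne v\in V$. Each $U$ contains exactly one of the $p^{m-1}$ isotropic vectors $u\in v+V^*$, and at most one of these vectors is fixed by $\phi$. A given $j$-dimensional subspace lies in at most $p^{\binom{m-j}2}$ of the spaces $U$. If $u$ is not fixed, a stable $U$ containing $u$ contains the plane spanned by $u$ and $\phi u$. Therefore
\[
a\le p^{\binom{m-1}2}+(p^{m-1}-1)\,p^{\binom{m-2}2},
\]
which is \eqref{a} for $\epsilon=0$.

Suppose that $\epsilon=1$. The image of $\phi-1$ is $W^\perp=W$, so $\phi-1:V^*\to W$ is bijective. Let $w$ be the vector of $W$ in $v+V^*$, and choose $\xi\in V^*$ with $\phi\xi=\xi+w$. The vectors $\xi$, $w$ and $\xi+w$ are isotropic, hence so is $w+t\xi$ for every $t\in\F_p$. If $t\ne0$, a stable $U$ containing $w+t\xi$ would contain $w$ and then $\xi$, which is impossible. This excludes $p-1$ of the vectors $u$ that are not fixed, and proves \eqref{a}.

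\medbreak
\underline{Case $p$ odd}. Since $\dim W\le m$, exactly $\epsilon$ terms of \eqref{sumU} equal $p^m$, and the others are at most $p^{m-1}$. Thus
\[
\ff(\C)\le p^{m-1}\bigl(a+(p-1)\epsilon\bigr)\le p^{m-1}\Bigl((p+1)p^{\binom{m-1}2}-p^{\binom{m-2}2}\Bigr)=b_p(m+1).
\]

\underline{Case $p=2$}. Now $(\phi-1)^2=0$, so $W$ has dimension $m$ and $W=W^\perp$. Thus $W$ is the graph of a symmetric form $\gamma$. If $U$ is the graph of $\beta$, then $U\cap W\cong\ker(\beta-\gamma)$. A symmetric matrix over $\F_2$ of rank at most one is determined by its diagonal. So at most one term of \eqref{sumU} exceeds $2^{m-2}$, and
\[
\ff(\C)\le2^{m-2}(a+1+2\epsilon).
\]
We have $b_2(m+1)=2^{m-2}\cdot3\cdot2^{\binom{m-1}2}$, so \eqref{a} gives the result if $\epsilon=0$ or $m\ge4$.

If $\epsilon=1$, then $\langle\xi,(\phi-1)\eta\rangle$ is a non-degenerate alternating form on $V^*$, so $m$ is even. Only $m=2$ remains. The noncocommutative semisimple Hopf algebras of dimension $8$ are $\kk^{D_8}$, $\kk^{Q_8}$ and the Kac--Paljutkin algebra. By Theorems \ref{ostrik}(2) and \ref{known} they have $3$, $1$ and $1$ Galois objects, and $b_2(3)=3$.
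\end{proof}

\section{Galois objects for semisimple Hopf algebras of dimension $p^n$}\label{s-pn}

Here we prove Theorem \ref{introA}. Note that $\kk\Z_p^n$ has $|H^2(\Z_p^n,\kk^\times)|=p^{\binom n2}$ Galois objects, and that $b_p(n)<p^{\binom n2}$. We call a fusion category \emph{elementary} if it is equivalent to $\vect_{\Z_p^n}$ for some $n$.

\begin{theorem}\label{upper}
Let $\C$ be a fusion category of dimension $p^n$ with a fiber functor. Then $\ff(\C)\le p^{\binom n2}$. If $\C$ is not elementary, then $\ff(\C)\le b_p(n)$.
\end{theorem}

\begin{proof}
For $n\ge1$ the category $\C$ has a faithful $\Z_p$-grading \cite[Theorem 8.28]{ENO1}. Lemma \ref{ext} gives $\ff(\C)\le p^{n-1}\ff(\C_0)$, and the first bound follows. Assume that $\C$ is not elementary, so that $n\ge2$. We argue by induction on $n$.

\medbreak
\underline{Case 1}. \emph{$\C$ has a faithful $\Z_{p^2}$-grading.} By Lemma \ref{ext} and the first bound,
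\[
\ff(\C)\le p^{n-2}p^{\binom{n-2}2}=p^{\binom{n-1}2}\le b_p(n).
\]
This covers $n=2$, because semisimple Hopf algebras of dimension $p^2$ are group algebras. From now on $n\ge3$.

\medbreak
\underline{Case 2}. \emph{$\C$ has a faithful $\Z_p$-grading with $\C_0$ not elementary.} Suppose that $\M$ is a fiber functor on $\C_0$ with $e(\M)>p^{n-2}$. Lemma \ref{ext} forces $|\Gamma_0|=p^{n-1}$. Hence $H_\M$ is commutative and $\C_0\cong\Rep\Gamma_0$. Also, some element of $\Gamma_1$ centralizes $\Gamma_0$, since otherwise every class has at least $p$ elements.

If $\Gamma_0$ were abelian, then $\Gamma$ would be abelian. The elements of order $p$ in $\Gamma_1$ would form a coset of the $p$-torsion of $\Gamma_0$, which is a proper subgroup because $\C_0$ is not elementary. This contradicts the choice of $\M$. Thus $\Gamma_0$ is nonabelian, and $|Z(\Gamma_0)|\le p^{n-3}$.

Let $p=2$. If $x\in\Gamma_1$ is an involution, the involutions in $\Gamma_1$ are the elements $xy$ with $y\in\Gamma_0$ inverted by $x$. An automorphism of a nonabelian group inverts at most three quarters of its elements. At most $|Z(\Gamma_0)|$ of these involutions are fixed by $\Gamma_0$. Hence
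\[
e(\M)\le\tfrac12\bigl(\tfrac34+\tfrac14\bigr)|\Gamma_0|=2^{n-2}.
\]
So no such $\M$ exists, and $\ff(\C)\le2^{n-2}b_2(n-1)=b_2(n)$.

Let $p$ be odd. Then $e(\M)$ is at most the number of conjugacy classes of $\Gamma_0$, so
\[
e(\M)\le|Z(\Gamma_0)|+\frac{p^{n-1}-|Z(\Gamma_0)|}{p}\le p^{n-2}+(p-1)p^{n-4}.
\]
By Lemma \ref{comm}(2), there are at most $p^{\binom{n-3}2+2}$ fiber functors $\M$ with $e(\M)>p^{n-2}$. Therefore
\[
\ff(\C)\le p^{n-2}b_p(n-1)+(p-1)p^{n-4}p^{\binom{n-3}2+2}=b_p(n).
\]

\underline{Case 3}. \emph{Neither of the previous cases applies.} Suppose first that $\C=\vect_G$ is pointed. Then $G$ is not cyclic, and all its maximal subgroups are elementary abelian. So $G$ is a minimal nonabelian group of exponent $p$, that is, $G=\mathrm{UT}(3,p)$ with $p$ odd. Its Schur multiplier has order $p^2=b_p(3)$.

If $\C$ is not pointed, the neutral component of every faithful $\Z_p$-grading is the pointed part of $\C$. The universal grading group then has a unique maximal subgroup, so it is cyclic. It has order $p$ because Case 1 is excluded, and Lemma \ref{base} finishes the proof.
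\end{proof}

The following computation is an instance of the description of Galois objects over a tensor product; compare \cite{S2}.

\begin{proposition}\label{sharp}
Let $P=\mathrm{UT}(3,p)$, so that $P=D_8$ if $p=2$. Let $n\ge3$ and $G=P\times\Z_p^{n-3}$. Then $|\Gal(\kk^G)|=b_p(n)$. If $n\ge4$, then $\kk^G$ has a noncommutative, noncocommutative cocycle deformation, which also has $b_p(n)$ Galois objects.
\end{proposition}

\begin{proof}
The group $P$ has $t$ subgroups isomorphic to $\Z_p^2$, where $t=p+1$ for odd $p$ and $t=2$ for $p=2$. They are normal, and $P$ acts on each with determinant $1$. So $\ff(\Rep P)=1+t(p-1)$ by Theorem \ref{ostrik}(2). By Theorem \ref{known}, the dual category of each of these fiber functors is $\vect_P$.

Put $k=n-3$. A fiber functor on $\Rep G\cong\Rep P\boxtimes\vect_{\Z_p^k}$ consists of a fiber functor on $\Rep P$ and a tensor functor from $\vect_{\Z_p^k}$ to its dual $\vect_P$, taken up to conjugation. Such a functor is a conjugacy class of homomorphisms $\Z_p^k\to P$ together with a class in $H^2(\Z_p^k,\kk^\times)$.

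There are $p^k$ homomorphisms with central image. The other $t(p^{2k}-p^k)$ fall into classes of size $p$. Hence
\[
\ff(\Rep G)=\bigl(1+t(p-1)\bigr)\Bigl(p^k+\frac{t(p^{2k}-p^k)}p\Bigr)p^{\binom k2}=b_p(n).
\]

If $k\ge1$, a noncentral element of order $p$ in $P$ and a factor $\Z_p$ generate a subgroup $\Z_p^2$ that is not normal. By Theorem \ref{ostrik}(2) it yields a noncommutative deformation. This deformation has the same coalgebra and the same comodule category as $\kk^G$.
\end{proof}

\section{Galois objects for solvable semisimple Hopf algebras}\label{s-solv}

We prove Theorem \ref{introB} by counting the quadruples of Proposition \ref{quad} one prime at a time. Write $\qb fs$ for the number of $s$-dimensional subspaces of $\F_p^f$, and $\nu(t)$ for the number of non-degenerate alternating forms on $\F_p^t$.

\begin{lemma}\label{counts}
Let all the groups below be finite $p$-groups.
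\begin{enumerate}
\item Let $F\le P$ have order $p^f$ and index $p^h$. There are at most $\qb fs p^{(f-s)h}$ subgroups $K$ with $FK=P$ and $|F\cap K|=p^s$.
\item Let $S$ have order $p^s$, and let $M$ be an $S$-module of order $p^j$ with $j\le s$. There are at most $\prod_{i=0}^{j-1}(p^s-p^i)$ surjective $1$-cocycles $S\to M$.
\item Let $T\le K$ have orders $p^t$ and $p^k$, and let $\gamma\in H^2(T,\kk^\times)$. There are at most $p^{\binom k2-\binom t2}\nu(t)$ classes $\psi\in H^2(K,\kk^\times)$ with $\gamma\psi|_T$ non-degenerate.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $P'$ be a maximal subgroup of a $p$-group, and fix $x\notin P'$. A subgroup $K\not\le P'$ is determined by $K'=K\cap P'$ and by one of the $[P':K']$ cosets of $K'$ in $xP'$. Since $\qb fs=\qb{f-1}s+p^{f-s}\qb{f-1}{s-1}$, induction shows that $F$ has at most $\qb fs$ subgroups of order $p^s$. Now apply the same observation along a maximal chain from $F$ to $P$. Each of its $h$ steps allows at most $p^{f-s}$ choices.

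\medbreak
(2) Choose a chain of quotient modules of $M$ of orders $p^i$. A surjective cocycle with values in the $i$th quotient vanishes exactly on a subgroup $S'$ of index $p^i$. Its lifts to the next quotient, if there are any, form a torsor over $\Hom(S,\Z_p)$. A surjective lift restricts to a nonzero homomorphism $S'\to\Z_p$. If $S$ is elementary abelian, this leaves $p^s-p^i$ lifts. Otherwise there are at most $p^{s-1}\le p^s-p^i$ lifts in all.

\medbreak
(3) If $K'$ has index $p$ in $K$, the kernel of restriction on $H^2(-,\kk^\times)$ embeds in $H^1(K/K',\Hom(K',\kk^\times))$, so it has order at most $|K'|$. Thus the kernel of restriction from $K$ to $T$ has order at most $p^{\binom k2-\binom t2}$.

It remains to show that $T$ has at most $\nu(t)$ non-degenerate classes. This is clear if $T$ is elementary abelian, if $t$ is odd, or if $t=2$. In the remaining cases Theorem \ref{upper} gives
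\[
|H^2(T,\kk^\times)|\le b_p(t)\le\tfrac13\,p^{\binom t2}\le p^{\binom t2}\prod_{i=1}^{t/2}(1-p^{1-2i})=\nu(t).\qedhere
\]
\end{proof}

\begin{theorem}\label{solvable}
Let $H$ be a solvable semisimple Hopf algebra of dimension $\prod_pp^{n_p}$. Then $|\Gal(H)|\le\prod_pp^{\binom{n_p}2}$. Equality holds for the group algebra of $\prod_p\Z_p^{n_p}$.
\end{theorem}

\begin{proof}
The last assertion is clear. Apply Subsection \ref{ss-wgt} to $\C=H\comod$. The group $G$ is solvable. By Hall's theorems \cite[Section I.4]{DH}, a Sylow basis of a subgroup extends to one of $G$, and any two Sylow bases of $G$ are conjugate. Fix a Sylow basis $(G_p)$ such that each $K_0\cap G_p$ is a Sylow subgroup of $K_0$. After conjugating $K$, we may assume that each $K_p=K\cap G_p$ is a Sylow subgroup of $K$.

Put $S_p=S\cap G_p$. Since $G=K_0K$, a comparison of orders shows that $G_p=(K_0\cap G_p)K_p$ and that $S_p$ is a Sylow subgroup of $S$.

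For a given $p$, let $f$, $h$, $a$, $s$, $j$ be the exponents of $p$ in $|K_0|$, $[G:K_0]$, $|U_0|$, $|S|$, $|D|$, respectively. Then $n_p=f+h+a$, and the exponents of $p$ in $|K|$ and $|T|$ are $k=h+s$ and $t=s-j$. Fix $s$ and $j$ for every $p$. We choose the entries of the quadruple in turn, and bound each number of choices by a product over the primes.

\medbreak
\underline{Choice of $K$}. The groups $K_p$ generate $K$. By Lemma \ref{counts}(1), the factor at $p$ is $\qb fs p^{(f-s)h}$.

\medbreak
\underline{Choice of $U$}. There are at most $\qb aj$ choices of the $p$-part $D_p\le U_{0,p}$. Then $U_p/D_p$ is a Lagrangian complement of $U_{0,p}/D_p$ in $D_p^\perp/D_p$, the orthogonal being taken in $A_p$. Two such complements differ by an alternating form on a group of order $p^{a-j}$. The factor at $p$ is $\qb aj p^{\binom{a-j}2}$.

\medbreak
\underline{Choice of $\lambda$}. Up to conjugation, the choices differ from a fixed one by classes in $H^1(K,\widehat U)$, and this group embeds in $\prod_pH^1(K_p,\widehat U_p)$. A Sylow $p$-subgroup of a transitive group of $p$-power degree is transitive. So condition (ii) implies that $S_p$ is transitive on the quotient of $\Omega$ that is a $\widehat D_p$-torsor.

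We therefore count the cocycles in $Z^1(K_p,\widehat U_p)$ whose image in $Z^1(S_p,\widehat D_p)$, shifted by a fixed cocycle, is surjective. A cocycle is determined by its values on $k$ generators of $K_p$, of which $s$ may be taken in $S_p$. Hence the map between these two groups of cocycles has kernel of order at most $p^{ka-sj}$. By Lemma \ref{counts}(2), the factor at $p$ is $p^{ka-sj}\prod_{i=0}^{j-1}(p^s-p^i)$.

\medbreak
\underline{Choice of $\beta$}. A non-degenerate class on $T$ remains non-degenerate on a Sylow subgroup $T_p$. Indeed, if $d$ is the degree of an irreducible projective representation of $T_p$, then inducing it to $T$ shows that $\sqrt{|T|}$ divides $[T:T_p]d$, so $d^2\ge|T_p|$. The $p$-part of $H^2(K,\kk^\times)$ embeds in the cohomology of a Sylow subgroup containing $T_p$. By condition (iii) and Lemma \ref{counts}(3), the factor at $p$ is $p^{\binom k2-\binom t2}\nu(t)$.

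\medbreak
The product of the four factors at $p$ simplifies to
\[
\qb fs\qb sj\,\nu(s-j)\cdot p^{(s-j)a}\prod_{i=0}^{j-1}(p^a-p^i)\cdot p^{\binom a2+h(f+a)+\binom h2}.
\]
This is the number of alternating forms on $\F_p^f\oplus\F_p^a\oplus\F_p^h$ for which the induced map $\F_p^f\to(\F_p^f\oplus\F_p^a)^*$ has rank $s$ and the restriction to $\F_p^f$ has rank $s-j$. Its sum over all $s$ and $j$ is $p^{\binom{n_p}2}$, and the theorem follows.
\end{proof}

\begin{remark}\label{660}
The group $G=\mathrm{PSL}_2(11)$ has order $660=2^2\cdot3\cdot5\cdot11$. It has two conjugacy classes of subgroups of index $11$. These subgroups are isomorphic to $A_5$, whose Schur multiplier has order $2$. By Theorem \ref{ostrik}(1), $\C(G,1,\Z_{11},1)$ has four fiber functors, whereas the bound of Theorem \ref{solvable} would be $2$.
\end{remark}

\section{Semisimple Hopf algebras of admissible dimension}\label{s-adm}

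In this section $H$ is a weakly group-theoretical semisimple Hopf algebra of admissible dimension $N$, and $\C=H\comod$. We shall use that the prime divisors of the order of the automorphism group of a group of order $p^i$ divide $|\mathrm{GL}_i(p)|$.

\begin{proposition}\label{gt}
The Hopf algebra $H$ is group-theoretical.
\end{proposition}

\begin{proof}
This is known in dimensions $4$ and $8$, so we may assume that $N$ is odd or square-free. Let $(K,U,\lambda,\beta)$ describe a fiber functor, as in Proposition \ref{quad}. By Subsection \ref{ss-cliff}, it suffices to find a $G$-stable Lagrangian subgroup in each primary component $A_p$.

\medbreak
\underline{Case $|U_p|\le p$}. Then $A_p$ has at most two Lagrangian subgroups. Each of $K_0$ and $K$ stabilizes one of them, hence all of them. So does $G=K_0K$.

\medbreak
\underline{Case $p^3\mid N$}. By Definition \ref{adm}(c), an element of $K$ of order prime to $p$ acts trivially on $U_p$ and on $A_p/U_p$, hence on $A_p$. The same holds for $K_0$. So $G=K_0K$ acts on $A_p$ through a $p$-group.

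Let $I\le A_p$ be a maximal $G$-stable isotropic subgroup. The fixed subgroup of $I^\perp/I$ is anisotropic, hence non-degenerate as $p$ is odd. Its orthogonal complement has no nonzero fixed point, so it is zero. Thus $I^\perp/I$ is anisotropic. Since $A_p$ has a Lagrangian subgroup, $I$ is Lagrangian.

\medbreak
\underline{Case $|U_p|=p^2$ and $p^3\nmid N$}. Now $|G|$ is coprime to $p(p-1)$. By condition (ii), $|D|$ divides $|G|$, so $A_p=U_{0,p}\oplus U_p$. If these two dual groups are cyclic, then $K_0$ and $K$ act trivially on $A_p$.

Otherwise $A_p$ is a split quadratic space of dimension $4$ over $\F_p$. Its Lagrangian planes form two projective lines, and the complementary planes $U_{0,p}$ and $U_p$ lie on the same line. The group $G$ has odd order, so it acts on this line, through $\mathrm{PGL}_2(p)$. A point stabilizer in $\mathrm{PGL}_2(p)$ has order $p(p-1)$. Therefore $K_0$ and $K$ act trivially on the line, and $G$ stabilizes $U_p$.
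\end{proof}

\begin{lemma}\label{groups}
Let $G$ be a group of admissible order $N$, let $p^2\mid N$, and let $P$ be a Sylow $p$-subgroup. Then $G$ is solvable and $P$ is normal. If $P$ is not a direct factor, then $P\cong\Z_p^2$, the group $G$ acts on $P$ with determinant $1$, and every subgroup stabilizing a line of $P$ centralizes $P$.
\end{lemma}

\begin{proof}
The order $N$ is square-free, a power of $2$, or odd, so $G$ is solvable (by the Feit--Thompson theorem in the last case). By Definition \ref{adm}(b), $P$ centralizes the chief factors of order prime to $p$. By (c), a chief factor of $p$-power order is central unless its order is $p^2=|P|$, and then $P$ is abelian and centralizes it. Thus $P$ lies in the Fitting subgroup, so it is normal.

By (c), a complement of $P$ acts trivially unless $P\cong\Z_p^2$. In that case $G/C_G(P)$ has order coprime to $p(p-1)$, which gives the remaining assertions.
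\end{proof}

\begin{theorem}\label{structure}
There is a decomposition $H\cong H_0\otimes\bigotimes_{p\in\pi}H_p$ into Hopf algebras of pairwise coprime dimensions, where $\dim H_p\in\{p^2,p^3\}$ and $\dim H_0=d^2d'$ with $dd'$ square-free, such that
\[
|\Gal(H)|=d\prod_{p\in\pi}|\Gal(H_p)|.
\]
Moreover, every cocycle deformation of $H$ is trivial.
\end{theorem}

The numbers $|\Gal(H_p)|$ are given by \cite[Theorem 1.3]{MMNVW} and \cite{Ma}, or by Theorem \ref{ostrik} when $H_p$ is commutative or cocommutative.

\begin{proof}
By Proposition \ref{gt} we may write $\C=\C(G,\omega,F,\alpha)$. Choose this presentation with $|F|$ minimal. Let $\pi$ be the set of primes $p$ with $p^2\mid N$ whose Sylow subgroup $G_p$ is a direct factor, and write $G=G_0\times\prod_{p\in\pi}G_p$.

The factors have coprime orders, so all subgroups and cohomology classes split accordingly. By Theorem \ref{ostrik}(1), so do $\C$ and all its fiber functors. This gives the tensor decomposition of $H$, and shows that Galois objects and cocycle deformations may be computed factor by factor. Each $H_p$ is a group algebra or has dimension $p^3$, so its deformations are trivial by Theorem \ref{known}.

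We may now assume that $G=G_0$. By Lemma \ref{groups}, $|G|=d^2d'$ as in the statement. Let $B$ be the product of the normal subgroups $G_p\cong\Z_p^2$ with $p\mid d$.

\medbreak
We first show that $\omega$ is trivial. Let $(L,\beta)$ define a fiber functor, and let $p\mid d$. We have $|F||L|=|G||F\cap L|$, and $|F\cap L|$ is a square. Hence $F\cap G_p$ is a line if and only if $L\cap G_p$ is a line. In that event $G=FL$ would centralize $G_p$ by Lemma \ref{groups}, and $G_p$ would be a direct factor. So each of $F\cap G_p$ and $L\cap G_p$ is $1$ or $G_p$. It follows that, for every prime, $F$ or $L$ contains a Sylow subgroup of $G$. As $\omega$ is trivial on $F$ and on $L$, we may take $\omega=1$.

\medbreak
Next we show that $F\cap B=1$. Otherwise $G_p\le F$ for some $p\mid d$. The class of $\alpha$ on $G_p$ is $G$-invariant, by Lemma \ref{groups}. By \cite[Theorem 3.4]{Nd}, the category of $\kk_\alpha G_p$-bimodules in $\vect_G$ is therefore pointed. In that category $\kk_\alpha F$ is a separable algebra of dimension $|F|/p^2$ containing the unit object once, hence a twisted group algebra. Its category of bimodules is still $\C$. This contradicts the minimality of $|F|$.

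\medbreak
Thus $|F|$ divides $d'$, and $H^2(F,\kk^\times)=0$. For every fiber functor $(L,\beta)$ we get $F\cap L=1$, so $L$ is a Hall subgroup of index $|F|$. Such a subgroup contains $B$ and is unique up to conjugation. The Sylow subgroups for the primes dividing $d'$ are cyclic, and $G$ acts trivially on $H^2(B,\kk^\times)$. Hence restriction gives isomorphisms
\[
H^2(G,\kk^\times)\cong H^2(L,\kk^\times)\cong H^2(B,\kk^\times)\cong\Z_d.
\]
In particular, conjugation does not identify distinct classes $\beta$, so there are exactly $d$ fiber functors.

The group $H^2(G,\kk^\times)$ acts on $\vect_G$ by tensor autoequivalences. These preserve the algebra $\kk F$ up to isomorphism, and they permute the algebras $\kk_\beta L$ transitively. They therefore induce autoequivalences of $\C$ that permute its fiber functors transitively. By Proposition \ref{links}, all cocycle deformations are trivial.
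\end{proof}

\section{Cocycle deformations of semisimple Hopf algebras}\label{s-def}

We conclude with the two parts of Theorem \ref{introC}.

\begin{theorem}\label{rigid}
For a positive integer $N$, the following are equivalent.
\begin{enumerate}
\item $N$ is admissible.
\item Every weakly group-theoretical semisimple Hopf algebra of dimension $N$ has only trivial cocycle deformations.
\item Every commutative Hopf algebra of dimension $N$ has only trivial cocycle deformations.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{structure} shows that (1) implies (2), and (2) clearly implies (3).

Suppose that $N$ is not admissible. By Theorem \ref{ostrik}(2), $\kk^G$ has a noncommutative deformation if $G$ has a subgroup $L\cong\Z_p^2$ that is not normal, or on which $G$ acts with non-trivial determinant. This property survives taking the product with a cyclic group. So it suffices to find such a group of order dividing $N$. Let $p$ be a prime with $p^2\mid N$ that violates Definition \ref{adm}.
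\begin{itemize}
\item If $p^4\mid N$, take $\mathrm{UT}(3,p)\times\Z_p$, as in Proposition \ref{sharp}.
\item If $r^i\mid N$ and $p\mid r^i-1$ with $i\ge1$, take $(\F_{r^i}\rtimes\Z_p)\times\Z_p$. Its Sylow $p$-subgroup is not normal.
\item If $r\mid N$ and $r\mid p-1$, take $(\Z_p\rtimes\Z_r)\times\Z_p$. It acts on its Sylow $p$-subgroup with non-trivial determinant.
\item Otherwise $p^3\mid N$, and some prime $r\mid N$ divides $(p^2-1)(p^3-1)$ but not $p-1$. An element of order $r$ in $\mathrm{GL}_3(p)$ is then not scalar, so it moves some plane. Take $\Z_p^3\rtimes\Z_r$.
\end{itemize}
In each case (3) fails.
\end{proof}

\begin{theorem}\label{growth}
Let $n\ge2$ and $k=\lceil\log_pn\rceil$. Let $\delta$ be the largest number of pairwise non-isomorphic cocycle deformations of a semisimple Hopf algebra of dimension $p^n$. Then
\[
p^{\binom n2-(2k+3)n}\le\delta\le p^{\binom n2}.
\]
\end{theorem}

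\begin{proof}
The upper bound follows from Theorem \ref{upper} and Proposition \ref{links}.

Put $m=n-k$. For $0\le j\le m$ let $G_j=\F_p^j\rtimes\Z_{p^k}$, where a generator acts by a single unipotent Jordan block. The group $G=G_m$ has order $p^n$. There are $\ff(\Rep\F_p^m)=p^{\binom m2}$ pairs $(L,\beta)$ with $L\le\F_p^m$ and $\beta$ non-degenerate, and their $G$-orbits have at most $p^k$ elements. So
\[
\ff(\Rep G)\ge p^{\binom m2-k}.
\]

The group $G_{j-1}$ is the quotient of $G_j$ by a central subgroup of order $p$, and its center has order at most $p^{k+1}$. Since $u(G_0)=1$, Lemma \ref{comm}(1) gives $u(G)\le p^{(k+1)m}$.

Consider the group of tensor autoequivalences of $\Rep G$, up to isomorphism. The orbit of the forgetful functor has at most $u(G)$ elements. Its stabilizer is induced by automorphisms of $G$, and there are at most $p^{2n}$ of these because $G$ is generated by two elements. So this group has order at most $p^{(k+1)m+2n}$. By Proposition \ref{links},
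\[
\log_p\delta\ge\binom m2-k-(k+1)m-2n\ge\binom n2-(2k+3)n.\qedhere
\]
\end{proof}

\end{document}
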